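\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\baselineskip=15pt

\title[Generalised projective Picard bundles]{Stability of generalised projective Picard bundles in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

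\subjclass[2020]{14H60, 14J60, 14J28}


\begin{abstract}
Let $X$ be a very general complex curve of genus $g\ge3$ and $\M_\xi$ the moduli space of stable bundles on $X$ of rank $n\ge2$ and determinant $\xi$, where $d=\deg\xi$ is arbitrary. A vector bundle $A$ on $X$ defines a projective Picard bundle, with fibre $P(H^0(E\otimes A))$ at $E\in\M_\xi$. We prove that this bundle is stable for every stable $A$, of any rank, with $\mu(A)+d/n\ge2g-2$. The bound cannot be lowered. In the same range we obtain stability for all polarizations when the determinant is allowed to vary, and stability of the Picard bundles defined by minuscule representations on moduli stacks of principal bundles. The proof restricts the Picard bundle to a moduli space of twisted sheaves on a K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g\ge3$, an integer $n\ge2$ and a line bundle $\xi$ of degree $d$ on $X$. Write $\M_\xi$ for the moduli space of stable bundles of rank $n$ and determinant $\xi$. For a vector bundle $A$ on $X$, the spaces $P(H^0(E\otimes A))$ form a projective bundle $\mc{PW}(A)$ over
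$$\M'(A):=\{E\in\M_\xi\mid H^1(E\otimes A)=0\}.$$
This is the \emph{generalised projective Picard bundle}. When $\gcd(n,d)=1$, it is the projectivization of a vector bundle.

The stability of the classical Picard bundles on the Jacobian is due to Kempf \cite{Ke} and to Ein and Lazarsfeld \cite{EL}. In higher rank, with $A=\OO_X$, the coprime case was studied in \cite{Li} and \cite{BBGN}. Biswas, Brambila-Paz and Newstead \cite[Theorem 4.4]{BBN1} then proved that $\mc{PW}(\OO_X)$ is stable for all $d>n(g-1)$, which settles the case $\rk A=1$. Their proof rests on the fact that the Picard bundle has degree $-1$ on a Hecke line.

In general this degree is $-\rk A$, and the same argument gives less. For $A$ stable, $\gcd(n,d)=1$ and $\mu(A)+d/n>2g-2$, it yields an inequality weaker than stability \cite[Theorem 1.3]{BBN2}. On the moduli space $\M(n,d)$ with varying determinant, stability for the theta polarization is proved in \cite[Theorem 1.4]{BBN2} when $\gcd(n,d)=1$ and $\mu(A)+d/n>(n+1)(g-1)+1/n$. On the Jacobian it is proved for $\mu(A)>2g-1$ in \cite{HP}. In another direction, Wang and Wen \cite{WW} treat the untwisted cohomology sheaves attached to representations of bounded level.

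In this paper $A$ is an arbitrary stable bundle. We call $X$ \emph{very general} if its moduli point lies in no proper closed subset of the moduli space of curves defined over $\mathbb Q$. This condition does not depend on $n$, $\xi$ or $A$. Our main result is proved in section \ref{sec4}.

\medskip
\noindent{\bf Theorem \ref{main}.}
{\em Let $X$ be a very general curve of genus $g\ge3$, let $n\ge2$ and let $\xi$ be a line bundle of degree $d$. For every stable bundle $A$ on $X$ with
$$\mu(A)+\frac dn\ge2g-2,$$
the projective Picard bundle $\mc{PW}(A)$ is stable.}
\medskip

This includes the whole range in which slope considerations force $\M'(A)=\M_\xi$, together with its end point. We show in section \ref{sec6} that the constant $2g-2$ cannot be lowered on any curve, even if one assumes that $\M_\xi\setminus\M'(A)$ has codimension at least $2$. Section \ref{sec5} contains two further results.

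\medskip
\noindent{\bf Theorem \ref{varying}.}
{\em Under the hypotheses of Theorem \ref{main}, the projective Picard bundle of $A$ on $\M(n,d)$ is stable for every polarization.}

\medskip
\noindent{\bf Theorem \ref{principal}.}
{\em Let $X$ be a very general curve of genus $g\ge3$, let $G$ be a simply connected simple group and let $V$ be a minuscule representation of $G$. For every stable bundle $A$ with $\mu(A)\ge2g-2$, the Picard bundle $\W_V(A)$ on the moduli stack of $G$-bundles is stable.}
\medskip

The last theorem applies to all exterior powers for ${\rm SL}(n)$, to the standard representations of ${\rm Sp}(2n)$ and ${\rm Spin}(2n)$, to the spin and half-spin representations, and to the smallest representations of $E_6$ and $E_7$.

In place of Hecke lines we use a surface. Suppose first that $X$ generates the Picard group of a K3 surface $S$. For every $(n,d)$ there is then a second K3 surface $\Sigma$, parametrizing twisted bundles on $S$, which maps to $\M_\xi$ by restriction. On $\Sigma$ the Picard bundle becomes the image of $A$ under a derived equivalence, and we prove its stability there in section \ref{sec3}. The cotangent bundle of $\M_\xi$ is negative along $\Sigma$, which allows us to pass from $\Sigma$ to $\M_\xi$. Finally we deform the curve.

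Restricting a two-dimensional moduli space from a K3 surface to a curve is an idea of Mukai \cite{Mu3}. The existence of $\Sigma$ is a theorem of Yoshioka \cite{Y2}, and the automatic simplicity of twisted sheaves of minimal rank is exploited in \cite{HoS}. Our analysis of the equivalence is close to those in \cite{Y1} and \cite{Hu}, and to the estimates of walls for sheaves supported on a curve in \cite{Fe}.

The conclusion of Theorem \ref{main} also holds for all the curves on K3 surfaces just mentioned (Proposition \ref{special}). We have not been able to decide whether it holds for every curve.

\medskip
\noindent{\bf Notation.} Stability means slope stability. We write $\pi$ for the projection of a product onto its second factor, and we omit pullbacks from the factors. For a bundle $A$ on $X$ we put
$$\nu(A):=\mu(A)+\frac dn-(g-1),$$
so that the hypothesis of Theorem \ref{main} reads $\nu(A)\ge g-1$. The genus is at least $3$ throughout.

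\section{The generalised projective Picard bundle}\label{sec2}

It is convenient to replace projective bundles by twisted vector bundles \cite{Ca}. A twisted bundle is (semi)stable exactly when its projectivization is so in the sense of \cite[Definition 2.1]{BBN1}. Tensor products, exterior powers and symmetric powers preserve semistability \cite{RR}.

Universal bundles exist \'etale locally on $\M_\xi$. They glue to a bundle $\U$ on $X\times\M_\xi$, twisted by a Brauer class of $\M_\xi$, whose projectivization is the projective Poincar\'e bundle of \cite{BBN1}. Put
$$\W(A):=\pi_*(\U\otimes A).$$
This twisted sheaf is reflexive. On $\M'(A)$ it is locally free and commutes with base change, and its projectivization there is $\mc{PW}(A)$.

Recall that $\Pic\M_\xi=\mathbb Z\Theta$ with $\Theta$ ample \cite{DN}. Fix $x\in X$ and a general stable bundle $\widetilde E$ of rank $n$ and determinant $\xi(x)$. The kernels of the surjections $\widetilde E\to\mathbb C_x$ form a Hecke space $\mathbb P\cong\mathbb P^{n-1}$ in $\M_\xi$ \cite[Lemmas 3.3 and 3.4]{BBN1}, with universal family
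\begin{equation}\label{hecke}
\ker\bigl(\widetilde E\boxtimes\OO_{\mathbb P}\lra\OO_{\{x\}\times\mathbb P}(1)\bigr).
\end{equation}
For a sheaf $F$ on $\M_\xi$ with the same twist as $\U$, we set $\deg F:=\frac1nc_1(F\otimes\U_y^*)\cdot\ell$, where $y\in X$ and $\ell\subset\mathbb P$ is a line. By \eqref{hecke}, the complex $R\pi_*(\U\otimes A)$ has degree $-\rk A$. So, if $\M_\xi\setminus\M'(A)$ has codimension at least $2$, then
\begin{equation}\label{slope}
\rk\W(A)=n\,\nu(A)\rk A,\qquad\mu(\W(A))=-\frac1{n\,\nu(A)},
\end{equation}
and the stability of $\mc{PW}(A)$ is that of $\W(A)$.

Suppose that $A$ is semistable and $\nu(A)\ge g-1$. By Serre duality, $H^1(E\otimes A)$ can be non-zero only if $\nu(A)=g-1$ and $E$ is a Jordan--H\"older factor of $K_X\otimes A^*$. Hence $\M_\xi\setminus\M'(A)$ is finite. On the abelian category of semistable bundles of slope $\mu(A)$, the functor $\W$ is therefore exact off finite sets, and it kills no non-zero object. We say that a subsheaf of $\W(A)$ is \emph{induced} if it equals $\W(A')$ for a subbundle $A'\subset A$ with $\mu(A')=\mu(A)$.

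\section{Picard bundles on a K3 surface}\label{sec3}

In this section $S$ is a projective K3 surface with $\Pic S=\mathbb ZH$ and $H^2=2g-2$, and $i:X\hookrightarrow S$ is a smooth member of $|H|$. Such pairs exist for every $g$.

Choose two orthogonal hyperbolic planes $\langle e_1,f_1\rangle$ and $\langle e_2,f_2\rangle$ in $H^2(S,\mathbb Z)$ with $H=e_1+(g-1)f_1$, and put $w:=e_2-df_1$. Then $w^2=0$ and $w\cdot H=-d$, and the sublattice spanned by $w$ and $H$ is primitive. Let $\alpha$ be the Brauer class defined by $w/n$. An object $\B$ of $D^b(S,\alpha)$ has a Mukai vector $v(\B)=(u_0,u_1,u_2)\in H^*(S,\mathbb Z)$, with $u_0=\rk\B$ and $u_1-u_0w/n\in\mathbb QH$, and the Euler form is minus the Mukai pairing \cite{HS1}. By primitivity,
$$v(\B)=\rho\,(n,w,0)+k\,(0,H,0)+z\,(0,0,1),\qquad\rho,k,z\in\mathbb Z.$$
Thus $\rk\B=n\rho$, and $k/\rk$ is the slope function on $S$. For a sheaf on $X$, the number $k$ is its rank on $X$. Put $r:=dk+nz$. A direct calculation gives
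\begin{equation}\label{euler}
r=-\langle(n,w,0),v(\B)\rangle,\qquad\chi(\B,\B)=2\rho r-(2g-2)k^2.
\end{equation}
If $\B$ is a simple sheaf, or corresponds to one under an equivalence, then $\chi(\B,\B)\le2$ by Serre duality, that is,
\begin{equation}\label{mukai}
\rho r-(g-1)k^2\le1.
\end{equation}

The vector $(n,w,0)$ is primitive and isotropic of positive rank. By Yoshioka's theorem (\cite{Y2}; see also \cite[Theorem 0.2]{HS2}), the stable $\alpha$-twisted sheaves with this vector are parametrized by a K3 surface $\Sigma$. Moreover there is a twisted universal sheaf $\mc E$ on $S\times\Sigma$, and
$$\Phi:=R\pi_*R\mc Hom(\mc E,-):D^b(S,\alpha)\lra D^b(\Sigma,\beta)$$
is an equivalence for a suitable Brauer class $\beta$. In particular $\Sigma$ has Picard number one. We write $\Phi^j$ for the cohomology sheaves of $\Phi$. By \eqref{euler}, $\Phi(\B)$ has rank $r(\B)$.

\begin{lemma}\label{restriction}
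For every $\sigma\in\Sigma$, the sheaf $\mc E_\sigma$ is locally free and $\mc E_\sigma|_X$ is stable.
\end{lemma}

\begin{proof}
All ranks on $(S,\alpha)$ are divisible by $n$. So every non-zero endomorphism of a torsion-free sheaf of rank $n$ is injective, and such a sheaf is simple. If $\mc E_\sigma^{**}/\mc E_\sigma$ has length $l$, then $\mc E_\sigma^{**}$ has $(\rho,k,r)=(1,0,nl)$, and \eqref{mukai} gives $l=0$.

Suppose that $N$ is a quotient bundle of $\mc E_\sigma|_X$ of rank $j$, with $0<j<n$, whose slope is at most that of $\mc E_\sigma|_X$. Then $r(i_*N)=\chi(X,\mc E_\sigma^*\otimes N)\le-nj(g-1)$. The kernel of $\mc E_\sigma\to i_*N$ has $\rho=1$, $k=-j$ and $r\ge nj(g-1)$. Now \eqref{mukai} gives $(g-1)j(n-j)\le1$, which is false.
\end{proof}

Put $\G:=\mc E^*$. For $p\in S$ we have $\G_p=\Phi(\OO_p)$, so the bundles $\G_p$ are pairwise non-isomorphic. Fix an ample class $H_\Sigma$. We define the degree of a $\beta$-twisted sheaf $F$ as $c_1(F\otimes\G_p^*)\cdot H_\Sigma$, and that of a $\beta^{-1}$-twisted sheaf by using $\G_p$ in place of $\G_p^*$.

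\begin{lemma}\label{points}
The bundles $\G_p$ are stable. After rescaling $H_\Sigma$ by a positive rational number, $\deg\Phi(\B)=-k(\B)$ for all $\B$.
\end{lemma}

\begin{proof}
For semistability we follow Mukai \cite{Mu2}. Suppose that $\G_p$ has a maximal destabilizing subsheaf $F_1$, with quotient $F_2\ne0$. As $\Hom(F_1,F_2)=0$, Mukai's lemma \cite[Lemma 2.7]{HMS} gives
$$\dim\Ext^1(F_1,F_1)+\dim\Ext^1(F_2,F_2)\le\dim\Ext^1(\G_p,\G_p)=2.$$
Since $v(F_j)^2\le\dim\Ext^1(F_j,F_j)-2$, both squares $v(F_j)^2$ are non-positive and one is negative. But on a surface of Picard number one the function $v^2/\rk$ is subadditive on classes of positive rank, and $v(\G_p)^2=0$. This is a contradiction.

The number $\deg\Phi(\B)$ is a non-zero linear function of $v(\B)$. It vanishes for $\B=\OO_p$, and also for $\B=\mc E_\sigma$, whose transform is supported at a point. So it equals $-ck(\B)$ with $c\ne0$. If $\B$ is a sufficiently positive twisted line bundle on $X$, then $\Phi(\B)$ is a sheaf, and evaluation embeds it in a sum of bundles $\G_p$. Hence $c>0$.

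Finally, as $r\equiv dk\pmod n$, a $\beta$-twisted sheaf of degree zero has rank divisible by $n$. So $\G_p$ is stable.
\end{proof}

Since $X$ has trivial Brauer group, it carries an $\alpha$-twisted line bundle $L$. The congruence $r(i_*L)\equiv d$ shows that the bundles $\mc E_\sigma^*|_X\otimes L$ have degree $d$ modulo $n$. Their determinant does not depend on $\sigma$, because $H^1(\OO_\Sigma)=0$. We may therefore choose $L$ so that this determinant is $\xi$. By Lemma \ref{restriction}, the family $\U_\Sigma:=\G|_{X\times\Sigma}\otimes L$ defines a morphism
$$\phi:\Sigma\lra\M_\xi.$$
It agrees with the pullback of $\U$ up to a twisted line bundle on $\Sigma$, and
\begin{equation}\label{transform}
R\pi_*(\U_\Sigma\otimes A)=\Phi(i_*(A\otimes L)).
\end{equation}
This complex has degree $-\rk A\neq0$, so $\phi$ is not constant. As $\Sigma$ has Picard number one, $\phi$ is finite. We write $\W_\Sigma(A):=\pi_*(\U_\Sigma\otimes A)$. If $A$ is semistable with $\nu(A)\ge g-1$, then \eqref{slope} and the last paragraph of section \ref{sec2} apply to $\W_\Sigma$ as well.

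In the next two lemmas, $\mc A$ denotes an $\alpha$-twisted vector bundle on $S$, or the direct image of one on $X$.

\begin{lemma}\label{negative}
The sheaf $\Phi^0(\mc A)$ is locally free, and all its non-zero subsheaves have negative degree. If $\mc A$ is a bundle on $S$, the same holds for $\pi_*(\G^*\otimes\mc A^*)$.
\end{lemma}

\begin{proof}
The sheaf $\Phi^0(\mc A)$ is reflexive, hence locally free. If it has a non-zero subsheaf of non-negative degree, then it has a stable locally free one, say $F$. For general $p$ in the support of $\mc A$, evaluation gives a non-zero map $F\to\G_p$. By Lemma \ref{points}, this map is an isomorphism. That cannot happen for two different points $p$. The second statement is proved in the same way.
\end{proof}

\begin{lemma}\label{key}
Let $F\subset\Phi^0(\mc A)$ be a stable saturated subsheaf of maximal slope. Then $\B:=\Phi^{-1}(F)$ is a sheaf, and there is an exact sequence
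\begin{equation}\label{sequence}
0\lra\B'\lra\B\lra\mc I\lra0
\end{equation}
in which $0\ne\mc I\subset\mc A$, the sheaf $\B'$ is locally free, and $k(\B')\le0$. If $k(\B')=0$, then $r(\B')=0$ and $F=\Phi^0(\mc I)$.
\end{lemma}

\begin{proof}
Let $Q$ be the cone of $F\to\Phi(\mc A)$ and put $\mc C:=\Phi^{-1}(Q)$. We have a triangle $\B\to\mc A\to\mc C$. The complex $Q$ has no cohomology in negative degrees. Its zeroth cohomology $Q^0=\Phi^0(\mc A)/F$ is torsion-free, and its non-zero subsheaves have slope at most $\mu(F)<0$. Hence $\Hom(\G_p,Q[j])=0$ for $j\le0$ and all $p\in S$. By Serre duality,
$$\Hom(\mc C,\OO_p[j])=0\qquad\text{for }j\ge2.$$
So $\mc C$ is represented locally by a complex of vector bundles in degrees $\ge-1$. It follows that $\mc H^j(\mc C)=0$ for $j<-1$, and that $\B':=\mc H^{-1}(\mc C)$ is reflexive, hence locally free.

Next, $\Hom(\B,\OO_p[j])=\Ext^j(F,\G_p)=0$ for $j<0$, so $\B$ has no cohomology in positive degrees. The triangle now shows that $\B$ is a sheaf and gives \eqref{sequence}, where $\mc I$ is the image of $\B\to\mc A$.

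Apply $\Phi$ to \eqref{sequence}. The composite $F\to\Phi^0(\mc I)\subset\Phi^0(\mc A)$ is the given inclusion, so
$$\Phi^0(\B')=0,\qquad\Phi^1(\B')=\Phi^0(\mc I)/F\subset Q^0.$$
Thus $\deg\Phi^1(\B')\le0$, with equality only if $\Phi^1(\B')=0$. By relative duality, the dual of $\Phi^2(\B')$ is $\pi_*(\G^*\otimes\B'^*)$. Lemma \ref{negative} therefore gives $\deg\Phi^2(\B')\ge0$, with equality only if $\Phi^2(\B')$ has rank zero. Since $k(\B')=\deg\Phi^1(\B')-\deg\Phi^2(\B')$, the remaining assertions follow.
\end{proof}

We use Lemma \ref{key} twice. The first application is the source of the bound $2g-2$.

\begin{lemma}\label{bound}
Let $\mc A$ be a semistable $\alpha$-twisted bundle on $S$ with $k(\mc A)<\rk\mc A$. Then every non-zero subsheaf of $\Phi^0(\mc A)$ has slope less than $-1/(n(g-1))$.
\end{lemma}

\begin{proof}
Take $F$ and $\B$ as in Lemma \ref{key}, and let $(\rho,k,r)$ be the invariants of $\B$. Then $\mu(F)=-k/r$, and
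$$1\le k\le k(\mc I)<\rk\mc I\le n\rho.$$
If $r\ge n(g-1)k$, then
$$\rho r-(g-1)k^2\ge(g-1)k(n\rho-k)\ge2.$$
As $F$ is simple, this contradicts \eqref{mukai}.
\end{proof}

\begin{proposition}\label{surface}
Let $A$ be a semistable bundle on $X$ with $\nu(A)\ge g-1$. Then $\W_\Sigma(A)$ is semistable, and each of its non-zero saturated subsheaves of the same slope is induced.
\end{proposition}

\begin{proof}
Apply Lemma \ref{key} with $\mc A=i_*(A\otimes L)$ to any stable saturated subsheaf $F$ of maximal slope. We have
\begin{equation}\label{large}
\mu(F)\ge-\frac1{n\,\nu(A)}\ge-\frac1{n(g-1)}.
\end{equation}

Suppose that $k(\B')<0$. The torsion subsheaf $\mc T$ of $\B$ meets $\B'$ trivially, so there is an exact sequence
$$0\lra\B'\lra\B/\mc T\lra\mc I/\mc T\lra0.$$
The last term is a sheaf on $X$ and a quotient of the torsion-free sheaf $\B/\mc T$. Its rank on $X$ is therefore at most $\rk(\B/\mc T)$, and so $k(\B/\mc T)<\rk(\B/\mc T)$. Let $\mc A_1$ be the double dual of the last Harder--Narasimhan quotient of $\B/\mc T$. It satisfies the hypotheses of Lemma \ref{bound}. The non-zero map $\B\to\mc A_1$ gives a non-zero map $F\to\Phi^0(\mc A_1)$, whose image has slope at least $\mu(F)$. In view of \eqref{large}, this contradicts Lemma \ref{bound}.

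Hence $k(\B')=r(\B')=0$. Write $\mc I=i_*(A'\otimes L)$ with $A'\subset A$. Then $F=\W_\Sigma(A')$ has rank $n\,\nu(A')\rk A'$ and degree $-\rk A'$. By \eqref{large}, $\mu(A')\ge\mu(A)$. So equality holds, $\W_\Sigma(A)$ is semistable and $F$ is induced.

Every non-zero saturated subsheaf of the same slope contains such an $F$. We conclude by passing to $A/A'$ and using induction on the rank.
\end{proof}

\section{Stability of the projective Picard bundle}\label{sec4}

We keep the notation of section \ref{sec3} until Theorem \ref{main}. The surface $\phi(\Sigma)$ might lie in the singular set of a subsheaf of $\W(A)$. The following lemma deals with this difficulty.

\begin{lemma}\label{cotangent}
Every non-zero subsheaf of $\phi^*\Omega^1_{\M_\xi}$ has negative degree.
\end{lemma}

\begin{proof}
We have $\phi^*\Omega^1_{\M_\xi}=\pi_*(\ad\U_\Sigma\otimes K_X)$, and the bundles $\ad\G_x$ are semistable of degree zero. If the lemma is false, there is therefore a stable bundle $N$ of degree zero on $\Sigma$ with a non-zero map $N\to\ad\G_x$ for general $x\in X$.

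Both $N$ and $P(\G_x)$ carry Hermitian--Einstein connections \cite{RS}. The holonomy group $\Gamma\subset{\rm PU}(n)$ of the latter is connected, since $\Sigma$ is simply connected. It is irreducible, since $\G_x$ is stable. The multiplication map
\begin{equation}\label{mult}
\bigoplus_{j=0}^{n^2}N^{\otimes j}\lra\End\G_x
\end{equation}
is a holomorphic map between Hermitian--Einstein bundles of slope zero, so it is parallel. Its image $\mc D$ is thus a bundle of subalgebras, whose fibre $D\subset\End\mathbb C^n$ is normalized by $\Gamma$. The subspace ${\rm rad}(D)\,\mathbb C^n$ is proper and $\Gamma$-invariant, so $D$ is semisimple. The connected group $\Gamma$ fixes the central idempotents of $D$, so $D$ is simple. Hence $\End\G_x=\mc D\otimes\mc D'$, where $\mc D$ and its commutant $\mc D'$ are Azumaya algebras, of ranks $m^2$ and $m'^2$ say, with $m\ge2$.

The bundle $\mc D$ is self-dual and $h^0(\mc D)=1$. So $2m^2-c_2(\mc D)=\chi(\mc D)\le2$, which gives $c_2(\mc D)/m^2\ge3/2$. The same holds for $\mc D'$ if $m'\ge2$. On the other hand $\chi(\End\G_x)=0$, so
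$$\frac{c_2(\mc D)}{m^2}+\frac{c_2(\mc D')}{m'^2}=\frac{c_2(\End\G_x)}{n^2}=2.$$
It follows that $m'=1$. Thus $\End\G_x$ is a direct summand of the left-hand side of \eqref{mult}. This leaves finitely many possibilities for it as a vector bundle, so the Kodaira--Spencer map of the family $(\End\G_x)_{x\in X}$ vanishes at a general point.

However, this map is the composite
$$T_xX\subset T_xS\lra H^1(\ad\G_x)\lra H^1(\End(\End\G_x)).$$
The first arrow is an isomorphism because $\Phi$ is an equivalence. The second is injective because it comes from a split injection of representations of ${\rm PGL}(n)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{order}
Let $\mc V$ be a vector bundle on the complement of a finite subset of $\M_\xi$, such that $\phi^*\mc V$ is semistable of degree $\le0$. If $s$ is a non-zero section of $\mc V$, then $\deg\phi^*\mc V=0$ and $\phi^*s\ne0$.
\end{lemma}

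\begin{proof}
Let $m$ be the smallest order of vanishing of $s$ at a point of $\phi(\Sigma)$. The $m$-jet of $s$ defines a non-zero section of $\Sym^m(\phi^*\Omega^1_{\M_\xi})\otimes\phi^*\mc V$ off a finite subset of $\Sigma$. Hence
$$0\le m\,\mu_{\max}(\phi^*\Omega^1_{\M_\xi})+\mu(\phi^*\mc V).$$
By Lemma \ref{cotangent}, $m=0$ and $\mu(\phi^*\mc V)=0$.
\end{proof}

\begin{proposition}\label{special}
Suppose that $X$ generates the Picard group of a K3 surface, and let $A$ be semistable with $\nu(A)\ge g-1$. Then $\W(A)$ is semistable, and each of its non-zero saturated subsheaves of the same slope is induced. In particular $\mc{PW}(A)$ is stable if $A$ is stable.
\end{proposition}

\begin{proof}
We remove from $\M_\xi$ the finitely many $E$ such that $H^1(E\otimes A_j)\ne0$ for some Jordan--H\"older factor $A_j$ of $A$. Let $F\subset\W(A)$ be saturated of rank $l>0$, with $\mu(F)\ge\mu(\W(A))$. Its Pl\"ucker vector is a non-zero section $s$ of the untwisted bundle
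$$\mc V:=\bigwedge\nolimits^l\W(A)\otimes(\det F)^{-1}.$$
The class $c_1(\mc V)$ is a non-positive multiple of $\Theta$, and $\phi^*\mc V$ is semistable by Proposition \ref{surface}. As $\phi^*\Theta$ is ample, Lemma \ref{order} gives $\mu(F)=\mu(\W(A))$ and $\phi^*s\ne0$.

The decomposable tensor $\phi^*s$ defines a saturated subsheaf of $\W_\Sigma(A)$ of rank $l$ and slope at least $\mu(\W_\Sigma(A))$. By Proposition \ref{surface}, it is induced by some $A'\subset A$. Let $\overline{\mc V}$ be the quotient of $\mc V$ by the line subbundle $\det\W(A')\otimes(\det F)^{-1}$. Then $\phi^*\overline{\mc V}$ is semistable of degree zero, and the image of $s$ in $\overline{\mc V}$ vanishes on $\phi(\Sigma)$. By Lemma \ref{order} again, this image is zero. Hence $F=\W(A')$.
\end{proof}

It remains to deform the curve. A stable bundle may specialize to a strictly semistable one, and for this reason we need the description of all subsheaves of the same slope.

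\begin{theorem}\label{main}
Let $X$ be a very general curve of genus $g\ge3$, let $n\ge2$ and let $\xi$ be a line bundle of degree $d$. For every stable bundle $A$ on $X$ with $\mu(A)+d/n\ge2g-2$, the projective Picard bundle $\mc{PW}(A)$ is stable.
\end{theorem}

\begin{proof}
Let $X_0$ be a curve of genus $g$ as in Proposition \ref{special}. Put $R=\mathbb C[[t]]$ and $\mathbb K=\mathbb C((t))$. Take a Zariski-dense formal arc through $X_0$ in the base of an algebraic versal family. This gives a smooth family $\mc X$ over $R$ with special fibre $X_0$. Both $X$ and $\mc X_{\overline{\mathbb K}}$ lie over the generic point of the moduli space of curves over $\mathbb Q$. So some isomorphism of fields $\mathbb C\cong\overline{\mathbb K}$ takes one curve to the other, and it suffices to prove the theorem for $\mc X_{\overline{\mathbb K}}$.

Suppose that $F\subset\W(A)$ is a non-zero proper saturated subsheaf with $\mu(F)\ge\mu(\W(A))$. After extracting a root of $t$, we may assume that all the data are defined over $\mathbb K$. Extend $\xi$ to $\mc X$. The relative moduli space $\M$ of stable bundles with determinant $\xi$ is smooth and quasiprojective over $R$, with irreducible special fibre $\M_0$.

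By Langton's theorem \cite{La}, $A$ extends to a bundle $A^0$ on $\mc X$ whose special fibre $A^0_0$ is semistable. Extend $F$ to a saturated subsheaf of $\W(A^0)$. The quotient is flat over $R$, so off a finite set we obtain a subsheaf $F_0\subset\W(A^0_0)$. On the generic fibre, a positive power of the line bundle
$$(\det\W(A^0))^{\rk F}\otimes(\det F)^{-\rk\W(A)}$$
is a non-positive power of a relatively ample bundle. The same then holds on $\M_0$, which is an irreducible principal divisor. Hence $\mu(F_0)\ge\mu(\W(A^0_0))$. By Proposition \ref{special}, the saturation of $F_0$ is induced by a subbundle $A'_0\subset A^0_0$.

Put $N_0:=A^0_0/A'_0$ and $A^1:=\ker(A^0\to N_0)$. The special fibre of $A^1$ is an extension of $A'_0$ by $N_0$, so it is again semistable. Repeating the construction, we get bundles $A^0\supset A^1\supset A^2\supset\cdots$ on $\mc X$. The quotients $N_j=A^j/A^{j+1}$ are semistable bundles on $X_0$ of slope $\mu(A)$.

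Now take stalks at a geometric generic point of $\M_0$, and choose a splitting $\W(A^0)=F\oplus C$ there. By construction $\W(A^{j+1})=F+t\W(A^j)$, so that
$$\W(A^j)=F\oplus t^jC.$$
The map $N_j\to N_{j+1}$ given by multiplication by $t$ therefore becomes an isomorphism on applying $\W$ at this point. Since this functor is exact and faithful, the map is itself an isomorphism. It follows that $A^0/A^j$ is flat over $R/t^j$, and that it is the reduction of $A^0/A^{j+1}$. These quotients define an $R$-point of the relative Quot scheme of $A^0$. Its generic fibre is a quotient of $A$ with the rank and degree of $N_0$. As $0<\rk N_0<\rk A$ and $\mu(N_0)=\mu(A)$, this contradicts the stability of $A$.
\end{proof}

\section{Varying determinant and principal bundles}\label{sec5}

Put $J=\Pic^0(X)$, with theta class $\theta$, and let $\mc P$ be a normalized Poincar\'e bundle on $X\times J$. We write $\W_J(A):=\pi_*(\mc P\otimes A)$. If $A$ is semistable of slope at least $2g-2$, then $\W_J(A)$ has rank $(\mu(A)-g+1)\rk A$ and first Chern class $-(\rk A)\theta$. For very general $X$, the N\'eron--Severi group of $J$ is $\mathbb Z\theta$. We need the case $n=1$ of the preceding arguments.

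\begin{lemma}\label{jacobian}
Let $X$ be very general and let $A$ be stable (respectively semistable) with $\mu(A)\ge2g-2$. Then $\W_J(A)$ is stable (respectively semistable).
\end{lemma}

\begin{proof}
It suffices to treat the stable case. Let $S$ be an abelian surface whose N\'eron--Severi group is generated by a polarization $H$ of type $(1,g-1)$, and let $X_0\in|H|$ be smooth \cite[\S10.1]{BL}. Let $\Sigma$ be the dual surface, $\G$ the Poincar\'e bundle and $\Phi$ Mukai's equivalence \cite{Mu1}. Put $n=1$ and $d=0$, and define $\rho=\rk\B$, $c_1(\B)=kH$ and $r=\chi(\B)$. Then \eqref{mukai} and Lemma \ref{points} hold. For any $L\in J(X_0)$, formula \eqref{transform} holds with $\phi$ the translate by $L$ of the finite restriction map $\Sigma\to J(X_0)$. The proofs of Lemmas \ref{negative}--\ref{bound} and Proposition \ref{surface} therefore apply without change.

Let $A_0$ be semistable on $X_0$ of slope $\nu+g-1$, where $\nu\ge g-1$. Let $F\subset\W_J(A_0)$ be a non-zero subsheaf with $c_1(F)=-k\theta$ and $\rk F\ge\nu k$. We claim that $F$ agrees with an induced subsheaf in codimension one.

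A Jordan--H\"older filtration of $A_0$, with factors $A_j$, induces a filtration of $F$ with factors $F_j\subset\W_J(A_j)$. Restrict to $\phi(\Sigma)$ for general $L$. There the $\W_J(A_j)$ are stable of the same slope, by Proposition \ref{surface}. Hence $\rk F=\nu k$, and each $F_j$ is zero or of full rank. Comparing first Chern classes on the Jacobian, we see that each non-zero $F_j$ equals $\W_J(A_j)$ in codimension one. The first of these gives an injection $\W_J(A_j)\to F^{**}\subset\W_J(A_0)$.

This injection comes from a map $A_j\to A_0$. Indeed, the derived dual of $R\pi_*(\mc P\otimes A_0)$ is a sheaf of projective dimension at most one which is locally free off a finite set. As $g\ge3$, it is reflexive, so it equals $\W_J(A_0)^*$. The same holds for $A_j$, and we can apply Mukai's equivalence for the Jacobian. The claim follows on dividing by the image of $A_j$ and using induction.

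On a very general curve, the first Chern class of any subsheaf of $\W_J(A)$ is a multiple of $\theta$, and this remains true on specializing. So the proof of Theorem \ref{main} applies to the relative Jacobian, with the claim in place of Proposition \ref{special}.
\end{proof}

The projective Picard bundle on $\M(n,d)$ is defined as in section \ref{sec2}. By a polarization we mean an ample class on the moduli space of semistable bundles.

\begin{theorem}\label{varying}
Under the hypotheses of Theorem \ref{main}, the projective Picard bundle of $A$ on $\M(n,d)$ is stable for every polarization.
\end{theorem}

\begin{proof}
We argue as in \cite[Lemma 3.7]{BBN1}. Under the finite \'etale map $\M_\xi\times J\to\M(n,d)$ given by tensor product, a polarization pulls back to $b_1\Theta+b_2\theta$ with $b_1,b_2>0$. Let $F$ be a non-zero proper saturated subsheaf of the Picard sheaf, with quotient $Q$. Write the pullback of $c_1(\mc Hom(F,Q))$ as $a_1\Theta+a_2\theta$.

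On $\M_\xi\times\{L\}$ the Picard sheaf is $\W(A\otimes L)$, so $a_1>0$ by Theorem \ref{main}. On $\{E\}\times J$ it is $\W_J(E\otimes A)$, so $a_2\ge0$ by Lemma \ref{jacobian}. Hence $\mc Hom(F,Q)$ has positive degree.
\end{proof}

\begin{remark}\begin{em}
In \cite[Theorem 1.5]{BBN2}, the Picard bundles with $\mu(A)+d/n>2g-2$ are shown, under coprimality and genus hypotheses, to give a component of a moduli space of simple bundles on $\M(n,d)$. Theorem \ref{varying} shows that, for very general $X$, this component consists of stable bundles throughout that range.
\end{em}\end{remark}

Now let $G$ be simple and simply connected. The moduli stack $\mathfrak M_G$ of $G$-bundles on $X$ is smooth and irreducible, its regular functions are constant and its Picard group is $\mathbb Z$ \cite{LS}. So stability makes sense for a bundle defined outside codimension $2$. Let $V$ be a minuscule representation, that is, a non-trivial irreducible representation whose weights form one orbit of the Weyl group. On the open substack $\mathfrak M'$ of bundles $P$ with $H^1((P\times^GV)\otimes A)=0$, the spaces $H^0((P\times^GV)\otimes A)$ form a vector bundle $\W_V(A)$.

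\begin{theorem}\label{principal}
Let $X$ be very general and let $A$ be stable with $\mu(A)\ge2g-2$. Then $\mathfrak M_G\setminus\mathfrak M'$ has codimension at least $2$, and $\W_V(A)$ is stable.
\end{theorem}

\begin{proof}
Let $T\subset G$ be a maximal torus with cocharacter lattice $\Lambda$. The abelian variety $Z=J\otimes\Lambda$ parametrizes $T$-bundles of degree zero, and $\mc P$ defines a morphism $f:Z\to\mathfrak M_G$. Polarize $Z$ by the tensor product of $\theta$ and the Killing form.

A non-zero character $\lambda$ of $T$ gives a surjection $\lambda:Z\to J$. The polarized variety $Z$ is isogenous to the product of $J$ and the identity component of $\ker\lambda$. Restricting to the two factors, we see that $\lambda^*$ preserves semistability and the sign of the slope. We see also that a saturated subsheaf of the same slope in the pullback of a semistable sheaf is constant along the components of a general fibre. So $\lambda^*$ preserves stability if $\lambda$ is primitive, which is the case for minuscule weights.

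On an open set $Z^\circ\subset Z$ with complement of codimension at least $2$, the map $f$ takes values in $\mathfrak M'$, no root vanishes, and
\begin{equation}\label{weights}
f^*\W_V(A)=\bigoplus_\lambda\lambda^*\W_J(A),
\end{equation}
where $\lambda$ runs through the weights of $V$. The summands are stable by Lemma \ref{jacobian}, and they have the same negative slope by Weyl symmetry. In particular the generator of $\Pic\mathfrak M_G$ has non-zero degree on a complete intersection curve contained in $Z^\circ$. Every non-zero effective divisor therefore meets $\mathfrak M'$, which proves the first assertion.

Let $F\subset\W_V(A)$ be saturated of rank $l>0$ with $\mu(F)\ge\mu(\W_V(A))$. Let $s$ be the corresponding section of $\mc V=\bigwedge^l\W_V(A)\otimes(\det F)^{-1}$. Write the semistable part of $\mathfrak M'$ as a quotient stack $[Y/\Gamma]$ with $Y$ smooth. Then $f$ is given by a $\Gamma$-torsor $\widetilde Z\to Z^\circ$ and an equivariant map $\widetilde f:\widetilde Z\to Y$. By deformation theory and Serre duality, the kernel of $\widetilde f^*\Omega^1_Y\to\Omega^1_{\widetilde Z}$ descends to
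$$\mc N:=\bigoplus_{\gamma\text{ a root}}\gamma^*\W_J(K_X).$$
By Lemma \ref{jacobian}, $\mu_{\max}(\mc N)<0$.

Let $m$ be the smallest order of vanishing of $s$ on $\widetilde f(\widetilde Z)$. Since the $(m-1)$-jet of $s$ vanishes along $\widetilde f$, the term of order $m$ is annihilated by contraction with the tangent vectors of $\widetilde Z$. It therefore defines a non-zero section of $\Sym^m\mc N\otimes f^*\mc V$. As $f^*\mc V$ is semistable of degree $\le0$, we get $m=0$ and $\deg f^*\mc V=0$.

So $F$ is a subbundle at $f(z)$ for general $z$, and it defines a saturated subsheaf of \eqref{weights} of the same slope. This subsheaf is preserved by $T$, which acts by automorphisms of $f(z)$. It is thus a direct sum of subsheaves of the stable summands, each of which is zero or the whole summand. Finally, points of $Z$ in one Weyl orbit define isomorphic $G$-bundles, and these isomorphisms permute the summands transitively. Hence all the summands occur, and $F=\W_V(A)$.
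\end{proof}

\section{Slopes below $2g-2$}\label{sec6}

We finish by checking that the bound in Theorem \ref{main} is optimal. Here $X$ is any curve of genus $g\ge3$. The first step is a version of Raynaud's construction \cite{Ra}.

\begin{lemma}\label{raynaud}
For every $\epsilon>0$ there is a stable bundle $A_1$ with $g-1-\epsilon<\nu(A_1)<g-1$ such that $H^1(E\otimes A_1)\ne0$ for all $E\in\M_\xi$.
\end{lemma}

\begin{proof}
For large $j$, every $E\in\M_\xi$ is a subsheaf of $\OO_X(jx)^{\oplus n}$. The chains of $nj-d$ elementary modifications of this bundle form a smooth irreducible projective variety $Z$. It carries a family $\mc F$ of bundles of rank $n$ and degree $d$ which contains every $E\in\M_\xi$.

Let $\mc L$ be ample on $Z$. By Riemann--Roch, the slope of the direct image of $\mc F^*\otimes\mc L^m$ on $X$ tends to $-d/n$ as $m\to\infty$. For large $m$, this direct image therefore has a stable subbundle $N$ with $\mu(N)>-d/n-\epsilon$. Evaluation gives $\Hom(N,\mc F_z^*)\ne0$ for general $z\in Z$, hence for all $z$ by semicontinuity. As $\M_\xi$ has more than one point, $\mu(N)<-d/n$. Take $A_1=K_X\otimes N$.
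\end{proof}

\begin{proposition}\label{sharp}
For every $\epsilon>0$ there is a stable bundle $A$ with
$$2g-2-\epsilon<\mu(A)+\frac dn<2g-2$$
such that $\M_\xi\setminus\M'(A)$ has codimension at least $2$ and $\mc{PW}(A)$ is not semistable.
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1/n$. Take $A_1$ as in Lemma \ref{raynaud}. The sheaf $R^1\pi_*(\U\otimes A_1)$ has positive rank. It is a quotient of a sum of bundles $\U_y$, so its degree is non-negative by \cite[Theorem 3.6]{BBN1}. Hence
\begin{equation}\label{excess}
\mu(\W(A_1))>-\frac1{n\,\nu(A_1)}.
\end{equation}

Write $\mu(A_1)=p/q$ in lowest terms and put $\delta:=q\deg-p\rk$. Let $A_2$ be a general stable bundle of large rank $a$ with $\delta(A_2)=1$, and let
$$0\lra A_1\lra A\lra A_2\lra0$$
be a general extension, with class $e\ne0$. Proper subsheaves of $A_2$ have $\delta\le0$, and non-zero proper subsheaves of $A_1$ have $\delta<0$. As the extension does not split, all proper subsheaves of $A$ have $\delta\le0$. Since $\delta(A)=1$, the bundle $A$ is stable.

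Take $\widetilde E$ as in \eqref{hecke} and put $E':=\widetilde E(-x)$. For $y\in X$, the slope of $E'\otimes A_2(-y)$ exceeds $2g-4\ge g-1$. By Hirschowitz's theorem that the tensor product of two general bundles is non-special \cite[Theorem 1.2]{RT}, we may assume that $H^1(E'\otimes A_2(-y))=0$. (The condition on $\det\widetilde E$ is met by twisting the two bundles by inverse line bundles.) So $E'\otimes A_2$ is generically generated by its sections and has no $H^1$.

It follows that $H^1(E'\otimes A)\ne0$ only if some non-zero $\psi:E'\to K_X\otimes A_1^*$ has the property that $e$ annihilates
$$\psi\bigl(H^0(E'\otimes A_2)\bigr)\subset H^0(K_X\otimes A_1^*\otimes A_2)=\Ext^1(A_2,A_1)^*.$$
This subspace has dimension at least $a$, whereas $\psi$ varies in a space of dimension bounded independently of $a$. So $H^1(E'\otimes A)=0$ for large $a$ and general $e$. Every bundle in the Hecke space $\mathbb P$ contains $E'$, so $\mathbb P\subset\M'(A)$. Every non-zero effective divisor of $\M_\xi$ meets $\mathbb P$, and therefore $\M_\xi\setminus\M'(A)$ has codimension at least $2$.

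Finally, $\nu(A)\to\nu(A_1)$ as $a\to\infty$. By \eqref{slope} and \eqref{excess}, the subsheaf $\W(A_1)$ destabilizes $\W(A)$ for large $a$.
\end{proof}

\end{document}
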